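# Universality of finite-size critical scaling in Ising spin glasses with nonextensive power-law interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the one-dimensional Ising spin glass with Gaussian couplings decaying as $R^{-\sigma}$ has the same zero-field finite-size scaling functions as the Sherrington-Kirkpatrick model for every $0\le\sigma<1/2$. Throughout the critical window the rescaled overlaps converge in law, and their moments converge at an explicit rate, to limits that do not depend on $\sigma$. The window is centered on a pseudocritical temperature $T_N$, whose leading shift we calculate. This shift exceeds the width $N^{-1/3}$ of the window when $\sigma>5/12$. The usual scaling form about $T_c=1$ is therefore correct for $\sigma<5/12$, is displaced by an explicit constant at $\sigma=5/12$, and fails for $5/12<\sigma<1/2$. The proof applies to a general class of inhomogeneous couplings.

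## I. INTRODUCTION

Spin glasses with power-law interactions [1] interpolate between the Sherrington-Kirkpatrick (SK) model [2] and short-range models. Aspelmeier, Katzgraber, Larson, Moore, Wittmann and Yeo [3] proposed that for $\sigma<2/3$ their spin-glass susceptibility obeys

$$\chi_{\rm SG}/N^{1/3}\to f(x),\qquad x=N^{1/3}(T/T_c-1),\tag{1}$$

with a universal function $f$. Their evidence was the zero-mode argument of Brézin and Zinn-Justin [4] and Monte Carlo data at $\sigma=0$, $0.25$ and $0.55$. In the nonextensive regime $\sigma<1/2$ they took $T_c=1$, in line with the replica calculation of Mori [5] and the simulations of Wittmann and Young [6].

Rigorous results at this precision concern the SK model. Talagrand [7] treated the high-temperature side of the window. Du and Huang proved that $\chi_{\rm SG}\asymp N^{1/3}$ at $T=1$ [8] and expressed the limiting overlap law there through the Airy$_1$ point process [9]. Free-energy fluctuations near $T=1$ and changes of the coupling distribution were studied in Refs. [10,11]. The comparison with the spherical model in Refs. [8–10] uses the rotational invariance of the couplings, which a power law destroys. For eigenvalues of random matrices, edge universality under inhomogeneous variances is known [12], but it does not determine the Ising Gibbs measure.

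Here we prove universality for all $\sigma<1/2$ and all $x$, and show that $T_c$ in Eq. (1) must in general be replaced by a size-dependent temperature. We deform the SK couplings into the power-law ones, and adjust the temperature along the way to cancel the only large term in the derivative. As $\sigma\to1/2$, this cancellation is carried out to arbitrarily high order.

Section II defines the model and states the results. Section III gives two preliminary bounds, and Sec. IV eliminates the nonuniform modes of the overlap. Universality is proved in Sec. V and the existence of the limit in Sec. VI. In Sec. VII we calculate the pseudocritical temperature.

## II. MODEL, OBSERVABLES AND SCALING FUNCTIONS

The Hamiltonian is

$$\mathcal H=-\sum_{i<j}J_{ij}S_iS_j,\qquad S_i=\pm1,\quad i=1,\dots,N,$$

where the $J_{ij}$ are independent centered Gaussian variables of variance $W_{ij}$. The matrix $W$ is symmetric, has zero diagonal, and its rows sum to one. We assume that for constants $r\in(1,2]$, $K$ and $\ell\ge2$ independent of $N$,

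$$\sum_jW_{ij}^{\,r}\le KN^{1-r},\qquad (W^\ell)_{ij}\ge\frac1{KN}\qquad\text{for all }i,j.\tag{2}$$

Put

$$\delta=1-1/r,\qquad w=\max_{i,j}W_{ij},\qquad \Omega=\max_i\sum_jW_{ij}^2 .$$

Then $1/N\le\Omega\le w\le CN^{-\delta}$. The SK model is $W=\Pi$, where $\Pi_{ij}=1/(N-1)$ for $i\ne j$.

The fully connected model of Ref. [3] has $W_{ij}\propto R_{ij}^{-2\sigma}$ with $R_{ij}=(N/\pi)\sin(\pi|i-j|/N)$. For $\sigma<1/2$ it satisfies Eq. (2) with $\ell=2$ and any $r\in(1,2]$ such that $2\sigma r<1$. Power laws on a $d$-dimensional torus with $2\sigma<d$ also satisfy Eq. (2).

Let $\nu(\cdot)=[\langle\cdot\rangle]_{\rm av}$ denote the thermal average over independent replicas $S^1,S^2,\dots$, followed by the disorder average. We write

$$\tau_i^{ab}=S_i^aS_i^b,\qquad q_{ab}=\frac1N\sum_i\tau_i^{ab},\qquad X_{ab}=N^{1/3}q_{ab},\qquad \chi_{\rm SG}=N\nu(q_{12}^2).$$

**Theorem.** *Assume Eq. (2). There are temperatures $T_N$ satisfying*

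$$T_N^{-2}=1+\frac3N\operatorname{Tr}W^2+O\Big(w\Omega+\frac1N\operatorname{Tr}|W|^3\Big)\tag{3}$$

*such that the following holds at $T=T_N(1+xN^{-1/3})$, for every real $x$. Each finite collection of the $X_{ab}$ converges in law under $\nu$ to a limit that depends on $x$ but not on $W$. Each joint moment converges with error $O((N^{-1/3}+\Omega)\log^CN)$, uniformly for bounded $x$. In particular,*

$$\chi_{\rm SG}/N^{1/3}=f(x)+O\big((N^{-1/3}+\Omega)\log^CN\big),\tag{4}$$

*where $f$ is continuous and independent of $W$.*

No rescaling of either axis is needed. At $x=0$ the limiting overlap law is therefore the one found for the SK model in Ref. [9], and $f(0)>0$ is the Airy$_1$ expectation in Corollary 1.2 there.

**Corollary.** *For the power-law model with $1/4<\sigma<1/2$,*

$$1-T_N\sim a_\sigma N^{-(2-4\sigma)},\qquad a_\sigma=3\zeta(4\sigma)\,\pi^{1-4\sigma}\,\frac{\Gamma(1-\sigma)^2}{\Gamma(1/2-\sigma)^2}.\tag{5}$$

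*At $T=1+xN^{-1/3}$,*

$$\lim_{N\to\infty}\frac{\chi_{\rm SG}}{N^{1/3}}=\begin{cases}f(x),&0\le\sigma<5/12,\\ f(x+a_{5/12}),&\sigma=5/12,\\ 0,&5/12<\sigma<1/2.\end{cases}\tag{6}$$

Throughout, $N$ is large. The constants $c,C>0$ may depend on $r,K,\ell$, the number of replicas, the moment considered and the range of $x$.

We use an exact shorthand for sums over replicas. Suppose that $g(a_1,\dots,a_m)$ is invariant under permutations of the labels greater than $n$. Its sum over labels in $\{1,\dots,p\}$ is a polynomial in $p$ for $p\ge n$, and $\sum^*g$ denotes the value of this polynomial at $p=0$. Thus $\sum^*$ is a finite linear combination of values of $g$. Every rearrangement of sums that is valid for all large $p$ is valid for $\sum^*$, and $\sum^*_{a<b}1=0$.

If $V_{ij}$ is the variance of $J_{ij}/T$, the Gaussian integration-by-parts formula [7] for a function $F$ of $n$ replicas reads

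$$\frac{\partial\nu(F)}{\partial V_{ij}}={\sum_{a<b}}^*\nu\big(F\tau_i^{ab}\tau_j^{ab}\big).\tag{7}$$

For $n=2$, the right side consists of the pairs $12$, $13$, $23$, $34$ with coefficients $1,-2,-2,3$.

## III. BOUNDS ON THE OVERLAP FLUCTUATIONS

We consider the variances

$$V=\theta W_t,\qquad W_t=(1-t)\Pi+tW,\qquad 0\le t\le1,\quad|\theta-1|\le N^{-\delta/2},$$

where $\theta=T^{-2}$. The matrices $W_t$ satisfy Eq. (2) uniformly in $t$. Let $Z$ be the partition function and $\bar Z=Z/[Z]_{\rm av}$. Define the local overlaps and two small parameters by

$$u_i^{ab}=\sum_jV_{ij}\tau_j^{ab},\qquad \eta=N^{-\delta^2/100},\qquad\alpha=\eta^{9/\delta}=N^{-9\delta/100}.$$

The first bound combines a standard mean-field covering argument (see, e.g., Ref. [13]) with the second-moment and concentration method of Ref. [7].

**Lemma 1.** $\ \nu(\max_i|u_i^{12}|>\eta)\le\exp(-cN\eta^{8/\delta})$.

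*Proof.* For any function $G$ of $\tau=\tau^{12}$,

$$[\bar Z^2\langle G\rangle]_{\rm av}=\mathsf E\big[G\,e^{\tau\cdot V\tau/2}\big],$$

where $\mathsf E$ is the uniform average on $\{\pm1\}^N$.

Fix $i$, and put $\epsilon=N^{-\delta/3}$ and $g_j=\min(N(W_t)_{ij},L)$. By Eq. (2) we can choose $L=C\eta^{-1/(r-1)}$ so that $\sum_j|(W_t)_{ij}-g_j/N|\le\eta/4$.

Let $P$ project onto the span of $g$ and the eigenvectors of $W_t$ whose eigenvalues exceed $\epsilon$ in modulus. Since $\operatorname{Tr}W_t^2\le CN^{1-\delta}$, the rank of $P$ is at most $CN\epsilon$. Also, $\tau\cdot V\tau\le|P\tau|^2+CN\epsilon$.

Cover the ball of radius $\sqrt N$ in the range of $P$ by $e^{CN\epsilon\log N}$ balls of radius $\epsilon\sqrt N$ with centers $z$ in that ball. If $P\tau$ lies in the ball about $z$, then $z\cdot\tau\ge|z|^2-N\epsilon$. The contribution of this ball to $\mathsf Ee^{\tau\cdot V\tau/2}$ is therefore at most

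$$\exp\Big[CN\epsilon-\sum_j\big(z_j^2/2-\log\cosh z_j\big)\Big]\le\exp\big(CN\epsilon-cN\bar z^4\big).$$

Here $\bar z=N^{-1}\sum_j|z_j|\le1$, and we used the convexity of $z^2/2-\log\cosh z$.

If $|u_i^{12}|>\eta$, then $|g\cdot P\tau|>N\eta/4$, so $\bar z\ge\eta/(4L)-\epsilon\ge c\eta^{1/\delta}$. With $D=c\eta^{4/\delta}$, we obtain

$$[\bar Z^2]_{\rm av}\le e^{CN\epsilon\log N},\qquad\big[\bar Z^2\langle\mathbf 1(|u_i^{12}|>\eta)\rangle\big]_{\rm av}\le e^{-ND}.$$

The Paley-Zygmund inequality gives $\Pr(\bar Z\ge1/2)\ge e^{-CN\epsilon\log N}$. Moreover, $\log Z$ is a $\sqrt N$-Lipschitz function of standard Gaussian variables. Since $D^2\gg\epsilon\log N$, Gaussian concentration gives $\Pr(\bar Z<e^{-ND/4})\le e^{-cND^2}$. Hence $\nu(|u_i^{12}|>\eta)\le e^{-cND^2}+e^{-ND/2}$, and we sum over $i$. ∎

The second bound supplies the initial condition for the deformation. It uses Guerra's interpolation [14] for two coupled replicas, in the manner of Talagrand [7]. A related cubic bound for a reweighted overlap law appears in Ref. [10].

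**Lemma 2.** *Fix $b>0$. For the SK model with $1-N^{-\delta/2}\le\theta\le1+bN^{-1/3}$, we have $\nu(e^{cN|q_{12}|^3})\le N^C$.*

*Proof.* After adding an independent constant to $\mathcal H$ and changing $\theta$ by $O(1/N)$, we may take $-\mathcal H/T$ to have covariance $\theta Nq^2/2$.

We use two known results.

- At $\theta=1$, $\log\bar Z$ has variance $\frac16\log N+O(1)$, and $(\log\bar Z+\frac1{12}\log N)/\sqrt{(\log N)/6}$ is asymptotically standard normal [8].
- A convex function $F$ of a Gaussian vector satisfies $\Pr(F<\operatorname{med}F-s\sqrt{\operatorname{Var}F})\le e^{-cs^2}$ for $s>1$ [15].

Together they give $[\bar Z^{-1}]_{\rm av}\le N^C$ at $\theta=1$. This extends to $\theta<1$ by Jensen's inequality, because $\bar Z$ at $\theta<1$ is a conditional expectation of $\bar Z$ at $\theta=1$.

Let $\theta\le1$, $y\ge0$ and $Y=\bar Z^2\langle\mathbf 1(q_{12}=y)\rangle$. We claim that for a small fixed $m\in(0,1/2)$,

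$$[Y^m]_{\rm av}\le e^{-cNy^3}.\tag{8}$$

Fix a small $y_0$. The annealed bound $[Y]_{\rm av}\le\exp\{-N[(1-\theta)y^2/2+y^4/12]\}$ proves Eq. (8) unless $y\le y_0$ and $1-\theta\le y_0y$.

In that case, interpolate between $-\mathcal H/T$ and a Gaussian field of variance $\theta a$ per site, common to both replicas. Consider $(mN)^{-1}$ times the logarithm of the $m$th moment of the constrained partition function. Its derivative is a weighted average of

$$\frac\theta4\sum_{k,l=1}^2\Big[q_{kl}^2-2aq_{kl}-(1-m)(q_{kl'}^2-2aq_{kl'})\Big],$$

where primes refer to a second constrained pair. Use $q^2-2aq\ge-a^2$ in the last term, and remove the constraint in the field model with a multiplier $\mu$. This gives

$$\frac{\log[Y^m]_{\rm av}}{mN}\le\frac1m\log\mathbb Ee^{mG}-\mu y+\theta\Big[\frac{y^2}2-a-ay+(1-m)a^2\Big],$$

where

$$G=\log(\cosh^2h\cosh\mu+\sinh^2h\sinh\mu),\qquad h\sim\mathcal N(0,\theta a).$$

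Take $A=\theta a=y/2$ and $\mu=y/2$. Taylor expansion gives

$$\frac1m\log\mathbb Ee^{mG}=A+\frac{\mu^2-A^2}2+\mu A+mA^2+\frac23A^3-2\mu A^2+O(my^3+y^4).$$

The linear and quadratic terms cancel, and the bound becomes $-y^3/6+O(my^3+y^4+(1-\theta)y^2)$. This proves Eq. (8) when $m$ and $y_0$ are small.

Since $Y/\bar Z^2\le1$, the Cauchy-Schwarz inequality now gives

$$\nu(q_{12}=y)\le[Y^m]_{\rm av}^{1/2}\,[\bar Z^{-2m}]_{\rm av}^{1/2}\le N^Ce^{-cNy^3}.$$

Summing over $\pm y$ proves the lemma for $\theta\le1$, with some constant $c_0$ in the exponent.

For $\theta>1$ we use a moving exponent, as in Latała's argument [7]. Let $F=e^{\gamma|X_{12}|^3}$, with $\gamma=c_0[1-(\theta-1)N^{1/3}/(2b)]$. Since $q_{12}$ and $q_{34}$ have the same law, rearrangement gives $\nu(Fq_{34}^2)\le\nu(Fq_{12}^2)$. By Eq. (7),

$$\frac{d\nu(F)}{d\theta}\le N^{1/3}\nu\Big(F\Big[2X_{12}^2-\frac{c_0}{2b}|X_{12}|^3\Big]\Big)\le CN^{1/3}\nu(F).$$

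Integration over the window finishes the proof. ∎

## IV. ELIMINATION OF THE NONUNIFORM MODES

Fix $n$ and complex numbers $\lambda_{ab}$, $a<b\le n$, with $|\lambda|=\max|\lambda_{ab}|\le\alpha$. Set $\lambda_{ab}=0$ for all other pairs. Define

$$\Phi=\exp\Big(N\sum_{a<b}\lambda_{ab}q_{ab}\Big),\qquad\mathcal E=\nu\big(|\Phi|\,[1+NQ^3+N|\lambda|^{3/2}]\big),$$

where $Q$ is the largest $|q_{ab}|$ among a sufficiently large, fixed number of replicas. Jensen's inequality and spin-flip symmetry give $\nu(|\Phi|)\ge1$. Put $B=W-\Pi$.

The main step is to show that a perturbation in the direction $B$ acts like a change of temperature.

**Proposition 3.** *There is a continuous real function $k(t,\theta)$, independent of $n$ and $\lambda$, such that $|k|+|\partial_\theta k|\le C\Omega$ and*

$$\sum_{i,j}B_{ij}{\sum_{a<b}}^*\nu\big(\Phi\tau_i^{ab}\tau_j^{ab}\big)=Nk{\sum_{a<b}}^*\nu\big(\Phi q_{ab}^2\big)+O(\Omega\,\mathcal E).\tag{9}$$

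To prove this we derive a closed set of equations for moments of the local overlaps.

A *diagram* $\Gamma$ is a finite multigraph with no loops, no isolated vertices and all degrees even. Its edges consist of an ordered list $e_1,\dots,e_d$ of $u$-edges and some further $\lambda$-edges. Its *order* $|\Gamma|$ is $d$ plus twice the number of $\lambda$-edges. The only diagrams of order less than three are the empty diagram and the double $u$-edge, which we denote by $\circ$.

For sites $\mathbf i=(i_1,\dots,i_d)$, let

$$U_\Gamma(\mathbf i)={\sum_\phi}^*\nu\Big(\Phi\prod_{\mu=1}^du_{i_\mu}^{\phi(e_\mu)}\prod_{\lambda\text{-edges }e}\lambda_{\phi(e)}\Big),$$

where $\phi$ runs over injective assignments of replica labels to the vertices. Define $\rho_\Gamma$ in the same way with $\tau$ in place of $u$. Then $U_\Gamma=V^{\otimes d}\rho_\Gamma$.

Fix $M=\lceil300/\delta^2\rceil$, so that $\eta^M\le N^{-3}$. We keep only the finitely many diagrams with $|\Gamma|<M$. The symbol "err" denotes a quantity that is $O(N^{-3}\nu(|\Phi|))$ uniformly in the sites.

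**Lemma 4.** *We have*

$$\rho_\Gamma(\mathbf i)=\sum_{\Gamma',\pi}c_{\Gamma,\Gamma',\pi}(\mathbf i)\,U_{\Gamma'}(i_{\pi(1)},\dots,i_{\pi(d')})+\mathrm{err},$$

*where $\pi$ runs over maps from $\{1,\dots,d'\}$ to $\{1,\dots,d\}$. Each $c_{\Gamma,\Gamma',\pi}$ is a polynomial in the $V_{i_\mu i_{\mu'}}$. Its coefficients depend on $\mathbf i$ only through which sites coincide, and do not depend on $N$, $n$ or $\lambda$. For distinct sites, the terms without a factor $V$ are $U_\Gamma(\mathbf i)$ and terms with $|\Gamma'|>|\Gamma|$.*

*Proof.* Let $I=\{i_1,\dots,i_d\}$. For $j\in I$, define the cavity fields $h_j=u_j-\sum_{l\in I}V_{jl}\tau_l$, which do not involve the spins in $I$. Put

$$\mathcal L=\sum_{a<b}\Big[\sum_{j\in I}\tau_j^{ab}(h_j^{ab}+\lambda_{ab})+\sum_{j<l\in I}V_{jl}\tau_j^{ab}\tau_l^{ab}\Big].$$

First take $p$ replicas, and regard $h$, $\lambda$ and the $V_{jl}$ with $j,l\in I$ as indeterminates of orders $1$, $2$ and $2$. Let $\mathsf E$ average uniformly over the spins in $I$, and let $F$ be the sum of products of $\tau$ and $\lambda$ that defines $\rho_\Gamma$.

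On formal power series, define

$$(\mathcal TP)(h)=\mathsf E\big[P(h+V\tau)e^{\mathcal L}\big].$$

The operator $1-\mathcal T$ strictly raises the order. Therefore $P=\sum_{m\ge0}(1-\mathcal T)^m\mathsf E[Fe^{\mathcal L}]$ is the unique solution of

$$\mathsf E\big[(F-P(u))e^{\mathcal L}\big]=0,\qquad u=h+V\tau.\tag{10}$$

Each operation in this construction preserves the property that every replica label has even degree. Products of sums over labels split into sums over distinct labels, and a label that loses all its edges contributes a polynomial in $p$. Hence $P$ is a combination of diagrams whose coefficients are polynomials in $p$ and the $V_{jl}$. We evaluate these coefficients at $p=0$.

If the sites are distinct and the $V_{jl}$ are set to zero, $P$ is obtained from $F$ by replacing each $\tau_j^{ab}$ with its single-site average. This average equals $u_j^{ab}$ plus terms of higher order, which proves the last assertion.

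It remains to show that the truncation $P_M$ of $P$ to orders less than $M$ reproduces $\rho_\Gamma$. We use the cavity interpolation of Ref. [7]. Multiply by $s\in[0,1]$ the variances of all bonds touching $I$, and the sources $\lambda$ acting on the sites of $I$. This defines $\nu_s$ and $\Phi_s$. The functions $u$ and $h$ are kept fixed.

By Eq. (7), with all replica sums read as $\sum^*$,

$$\partial_s^m\nu_s\big(\Phi_s(F-P_M)\big)=\nu_s\big(\Phi_s(F-P_M)\mathcal L^m\big).$$

At $s=0$ the spins in $I$ are uniform and independent of the rest. Apply Taylor's formula at $s=0$ with $M$ terms. By Eq. (10), all monomials of order less than $M$ cancel. The remainder contains $\mathcal L^M$, so it also has order at least $M$.

Since $|\lambda|$ and $V_{jl}$ are at most $\eta^2$, each surviving monomial is $O(\eta^M)$ when all the local overlaps involved are at most $\eta$. Otherwise it is $O(1)$. The bonds touching $I$ have bounded total variance, so Eq. (7) and Grönwall's inequality give $\nu_s(|\Phi_s|G)\le C\nu(|\Phi|G)$ for $G\ge0$. By Lemma 1, the exceptional event contributes at most $C\exp(CN\alpha-cN\eta^{8/\delta})$, which is less than $N^{-3}$. ∎

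*Proof of Proposition 3.* Regard $U=(U_\Gamma)$ as a vector with the supremum norm. Lemma 4 says that

$$\rho=(1+\mathcal N+\mathcal C)U+\mathrm{err}.\tag{11}$$

Here $\mathcal N$ consists of the higher-order terms without a factor $V$ for distinct sites, extended by the same formula to all $\mathbf i$. It is bounded, it is strictly triangular with respect to the order, and it maps site-independent vectors to site-independent vectors. The remaining part $\mathcal C$ obeys

$$|(\mathcal CU)_\Gamma(\mathbf i)|\le C\|U\|\sum_{\mu<\mu'}\big(\mathbf 1_{i_\mu=i_{\mu'}}+V_{i_\mu i_{\mu'}}\big).\tag{12}$$

Let $\mathcal V$ act as $V^{\otimes d}$ on each component. All entries of $V^2$ and $V^3$ are $O(\Omega)$, so $\|\mathcal{VC}\|\le C\Omega$.

Write $U=\bar U+U^\perp$, where $\bar U$ is the average over sites. The component $\bar U_\Gamma$ is obtained by replacing every $u$ with $\theta q$.

Let $\mathcal G$ subtract the site average and then apply $(1-\mathcal V)^{-1}$. By Eq. (2), $(W_t^{\otimes d})^\ell$ has all entries at least $cN^{-d}$. It therefore reduces the oscillation of a function by a fixed factor, and $\|\mathcal G\|\le C$.

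Now $U=\mathcal V\rho$ and $\mathcal{GVN}\bar U=0$. Equation (11) gives

$$U^\perp=\mathcal{GV}(\mathcal N+\mathcal C)U^\perp+\mathcal{GVC}\bar U+\mathrm{err}.$$

The operator $\mathcal{GVN}$ is bounded and nilpotent, and $\mathcal{GVC}$ has norm $O(\Omega)$. Hence

$$U^\perp=\mathcal K\bar U+\mathrm{err},\qquad\mathcal K=\big[1-\mathcal{GV}(\mathcal N+\mathcal C)\big]^{-1}\mathcal{GVC},\qquad\|\mathcal K\|\le C\Omega.\tag{13}$$

The left side of Eq. (9) is $\frac12\sum_{i,j}B_{ij}\rho_\circ(i,j)$. The site-independent term $(1+\mathcal N)\bar U$ drops out, because the rows of $B$ sum to zero. Thus

$$\frac1{2N}\sum_{i,j}B_{ij}\rho_\circ(i,j)=\frac1{2N}\sum_{i,j}B_{ij}\big[\mathcal C\bar U+(1+\mathcal N+\mathcal C)\mathcal K\bar U\big]_\circ(i,j)+\mathrm{err}=\sum_\Gamma k_\Gamma\bar U_\Gamma+\mathrm{err},\tag{14}$$

which defines the numbers $k_\Gamma$.

We have $B_{ii}=0$, $\sum_j|B_{ij}|\le2$ and $\sum_j|B_{ij}|V_{ij}\le C\Omega$. Equations (12) and (13) then give $|k_\Gamma|\le C\Omega$. The operators are analytic in $\theta$ and obey the same bounds in a fixed complex disc about $\theta=1$. Cauchy's estimate therefore gives $|\partial_\theta k_\Gamma|\le C\Omega$.

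The $k_\Gamma$ do not depend on $\lambda$. At $\lambda=0$, the sum $\sum^*$ vanishes for every nonempty diagram, so Eq. (14) shows that $k_\emptyset=O(N^{-3})$. Diagrams of order at least three satisfy $N|\bar U_\Gamma|\le C\mathcal E$. Finally, $\bar U_\circ=2\theta^2\sum^*_{a<b}\nu(\Phi q_{ab}^2)$. This proves Eq. (9) with $k=2\theta^2k_\circ$. ∎

## V. UNIVERSALITY OF THE FINITE-SIZE SCALING FUNCTION

We now let $\theta$ depend on $t$ according to

$$\frac N{N-1}\,\dot\theta+(\theta+t\dot\theta)\,k(t,\theta)=0.\tag{15}$$

Then $\dot\theta=O(\Omega)$, and the map $\theta(0)\mapsto\theta(1)$ has derivative $1+O(\Omega)$. We **define** $T_N^{-2}$ to be $\theta(1)$ for the solution with $\theta(0)=1$.

Consider any solution with $1-\frac12N^{-\delta/2}\le\theta(0)\le1+bN^{-1/3}$, and write $\nu_t$ for the average along it. We have

$$\dot V=\dot\theta\,\Pi+(\theta+t\dot\theta)B,\qquad\sum_{i,j}\Pi_{ij}\tau_i\tau_j=\frac{N^2q^2-N}{N-1}.$$

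By Eqs. (7), (9) and (15), the terms quadratic in $q$ cancel, and

$$\Big|\frac d{dt}\nu_t(\Phi)\Big|\le C\Omega\,\mathcal E.\tag{16}$$

The right side contains third moments of the overlap. We control them by using Eq. (16) itself.

**Lemma 5.** *Uniformly along these solutions,* $\ \nu_t\big(\exp(|X_{12}|/\log^{1/3}N)\big)\le C$.

*Proof.* For $0\le\lambda\le\alpha$, put

$$\Lambda_t(\lambda)=\log\nu_t(e^{N\lambda q_{12}})\ge0,\qquad A(t)=\sup_{0\le\lambda\le\alpha}\frac{\Lambda_t(\lambda)}{\log N+N\lambda^{3/2}}.$$

The function $A(t)$ is continuous. Lemma 2 and Young's inequality give $A(0)\le A_0$ for a constant $A_0$.

Suppose that $A(t)\le A_0+1$. Chernoff's bound with $\lambda=\alpha y^2$ gives

$$\nu_t(|q_{12}|\ge y)\le2N^{A_0+1}e^{-\alpha Ny^3/2},\qquad0\le y\le1.$$

Hence $\nu_t(e^{\alpha N|q_{12}|^3/4})\le N^C$.

Let $\nu_{t,\lambda}$ be the probability measure proportional to $e^{N\lambda q_{12}}\nu_t$. For every pair $ab$, Jensen's inequality gives

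$$\nu_{t,\lambda}\Big(\frac\alpha4N|q_{ab}|^3-N\lambda q_{12}\Big)\le C\log N-\Lambda_t(\lambda)\le C\log N.$$

Use $\lambda|q|\le\alpha|q|^3/8+C\alpha^{-1/2}\lambda^{3/2}$, first with $ab=12$ and then with the other pairs. We find

$$N\nu_{t,\lambda}(Q^3)\le C\alpha^{-3/2}(\log N+N\lambda^{3/2}).$$

Equation (16) now yields

$$|\partial_t\Lambda_t(\lambda)|\le C\Omega\alpha^{-3/2}(\log N+N\lambda^{3/2}).$$

Since $\Omega\alpha^{-3/2}\to0$, the function $A(t)$ never reaches $A_0+1$.

Finally, take $\lambda=N^{-2/3}\log^{2/3}N$. Then $\nu_t(e^{|X_{12}|\log^{2/3}N})\le N^C$, and Jensen's inequality with the power $1/\log N$ proves the lemma. ∎

Now take $\lambda=N^{-2/3}\xi$, so that $\Phi=e^{\xi\cdot X}$, where

$$|\xi_{ab}|\le C,\qquad|\operatorname{Re}\xi_{ab}|\le1/\log N.\tag{17}$$

Lemma 5 and Hölder's inequality give, for every fixed $m$,

$$\nu_t(|\Phi|Q^m)\le CN^{-m/3}\log^{m/3}N.\tag{18}$$

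Integrating Eq. (16), we obtain

$$\big|\nu_1(e^{\xi\cdot X})-\nu_0(e^{\xi\cdot X})\big|\le C\Omega\log N.\tag{19}$$

Imaginary $\xi$ gives the comparison of characteristic functions. Cauchy's formula on the polydisc of radius $1/\log N$ shows that every joint moment differs by $O(\Omega\log^CN)$.

For $T=T_N(1+xN^{-1/3})$, the solution ending at $\theta(1)=T^{-2}$ starts at

$$\theta(0)=1-2xN^{-1/3}+O(\Omega N^{-1/3}+N^{-2/3}).$$

In the SK model, Eqs. (7) and (18) give $|\partial_\theta\nu(\Phi)|\le CN^{1/3}\log N$. We may therefore replace $\nu_0$ by the SK model with bond variance $(1-2xN^{-1/3})/N$, at the cost of an error $O((\Omega+N^{-1/3})\log N)$ in Eq. (19).

## VI. EXISTENCE OF THE SCALING FUNCTION $f(x)$

Let $G_N(\xi)=\nu(e^{\xi\cdot X})$ for this SK model. Put $\varepsilon=-2xN^{-1/3}$, so that the bond variance is $v_N=(1+\varepsilon)/N$. We compare $N$ with $N+1$ at fixed $x$ and fixed $\xi$ satisfying Eq. (17).

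In this section, $\approx$ means equality up to $O(N^{-4/3}\log^CN)$. By Eq. (18), this covers every term of order at least four, where $q$ and $\varepsilon$ have order one, $\lambda$ has order two and $1/N$ has order three. Define

$$M_2={\sum_{a<b}}^*\nu(\Phi q_{ab}^2),\qquad M_\lambda=\sum_{a<b}\lambda_{ab}\nu(\Phi q_{ab}),\qquad M_3={\sum_{a<b<c}}^*\nu(\Phi q_{ab}q_{bc}q_{ca}).$$

First change the bond variance and the sources to their values at size $N+1$, keeping $N$ spins. We have $N^2(v_{N+1}-v_N)=-1-\frac43\varepsilon+O(1/N)$, and $N\lambda$ changes by $-\frac23\lambda+O(|\lambda|/N)$. By Eq. (7), the change in $\nu(\Phi)$ is

$$\approx-\tfrac12\big(1+\tfrac43\varepsilon\big)M_2-\tfrac23M_\lambda.$$

The three quantities $M_2$, $M_\lambda$, $M_3$ change only at order four.

Next add one spin, using the interpolation of Lemma 4. The field acting on it is $H=(1+\varepsilon)q+\lambda$, up to negligible terms. For a single site,

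$$\mathsf E\exp\Big(\sum_{a<b}\tau^{ab}H_{ab}\Big)=1+\frac12\sum_{a<b}H_{ab}^2+\sum_{a<b<c}H_{ab}H_{bc}H_{ca}+O(H^4).$$

Taylor's formula in $s$ therefore gives a further change $\approx\frac12(1+2\varepsilon)M_2+M_\lambda+M_3$. Adding the two changes,

$$G_{N+1}-G_N\approx\tfrac13(\varepsilon M_2+M_\lambda+3M_3).\tag{20}$$

The right side vanishes to this accuracy. Put $q^-=q-\tau_N/N$ and $H=(1+\varepsilon)q^-+\lambda$. Site symmetry and $\sum^*1=0$ give $M_2=\sum^*_{a<b}\nu(\Phi q^-_{ab}\tau_N^{ab})$. The same interpolation, applied to the last spin, gives

$$M_2\approx{\sum_{a<b}}^*\nu\Big(\Phi q_{ab}^-\Big[H_{ab}+{\sum_{c\ne a,b}}^*H_{ac}H_{cb}\Big]\Big)\approx(1+\varepsilon)M_2+M_\lambda+3M_3.\tag{21}$$

In returning from $s=0$ to $s=1$, we used that the first $s$-derivative at $s=0$ vanishes for functions not involving the last spin.

Equations (20) and (21) show that $G_{N+1}-G_N=O(N^{-4/3}\log^CN)$, which is summable. The characteristic functions converge locally uniformly, so the $X_{ab}$ converge in law. Applying Cauchy's formula to each increment shows that every moment converges with error $O(N^{-1/3}\log^CN)$. The convergence is uniform for bounded $x$, so the limiting moments are continuous in $x$.

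Together with Sec. V, this proves the theorem except for Eq. (3).

## VII. CALCULATION OF THE PSEUDOCRITICAL TEMPERATURE

Let $\mathbf e$ be the vector whose $\circ$ component is one and whose other components vanish. The coefficient $k_\circ$ is obtained by putting $\bar U=\mathbf e$ in Eq. (14). We first calculate the term $\mathcal C\mathbf e$, and then show that the terms containing $\mathcal K$ are smaller.

For $i\ne j$, we need the part of $P$ linear in $V_{ij}$ when $F=\sum_{a<b}\tau_i^{ab}\tau_j^{ab}$ and $\lambda=0$. Write $P=P_0+V_{ij}P_1+\cdots$, where $P_0=\sum_{a<b}u_i^{ab}u_j^{ab}+\cdots$. Expand Eq. (10) to first order in $V_{ij}$ and set $h_i=h_j=h$. Up to terms cubic in $h$,

$$P_1+2\sum_{a<b}(h^{ab})^2=\operatorname{Var}(F)=\binom p2+2(p-2)\sum_{a<b}(h^{ab})^2.$$

The variance is taken for two independent sites in the field $h$. The factor $2(p-2)$ counts the ordered pairs of edges whose symmetric difference is $\{a,b\}$. At $p=0$ we obtain

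$$(\mathcal C\mathbf e)_\circ(i,j)=-6V_{ij}+O(V_{ij}^2).\tag{22}$$

For a general diagram, Lemma 4 expresses $\mathcal C\mathbf e$ as a linear combination of the terms $\mathbf 1_{i_\mu=i_{\mu'}}$ and $V_{i_\mu i_{\mu'}}$, plus a remainder. The remainder is bounded by squares of the $V_{i_\mu i_{\mu'}}$ and by products of two such terms belonging to different pairs. Applying $\mathcal V$ to the remainder gives $O(w\Omega)$: in a product, we first sum over an index that belongs to only one of the pairs.

Up to this error, $\mathcal{VC}\mathbf e$ is therefore a sum of two-site functions

$$[W_t^2\varphi(W_t)]_{i_\mu i_{\mu'}},\qquad|\varphi|\le C\ \text{on the spectrum of }W_t.$$

Consider sums of such functions and of functions of a single site. This class is preserved by $\mathcal V$ and $\mathcal G$, since $W_t$ has a spectral gap by Eq. (2). It is also preserved by $\mathcal N$, which only relabels or identifies sites. Moreover,

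$$\mathcal K=\sum_{m<M}(\mathcal{GVN})^m\mathcal{GVC}+O(\Omega^2).$$

So $(1+\mathcal N)\mathcal K\mathbf e$ belongs to the same class, up to $O(w\Omega)$.

Summation against $B_{ij}$ annihilates functions of a single site. The matrices $B$, $W_t$ and $W$ commute, so each two-site function contributes

$$N^{-1}\operatorname{Tr}\big[BW_t^2\varphi(W_t)\big]=O\big(N^{-1}\operatorname{Tr}|W|^3\big).$$

The term $\mathcal{CK}\mathbf e$ contributes $O(\Omega^2)$. Using Eq. (22), $\operatorname{Tr}(BW_t)=t\operatorname{Tr}W^2+O(1)$ and $\operatorname{Tr}|W|^3\ge1$, we find

$$k=-\frac{6t\theta^3}N\operatorname{Tr}W^2+O\Big(w\Omega+\frac1N\operatorname{Tr}|W|^3\Big).$$

Integrating Eq. (15) from $\theta(0)=1$ proves Eq. (3) and completes the proof of the theorem. As a check, the coefficient $3$ agrees with the large-$z$ expansion of the Bethe-lattice condition $(z-1)[\tanh^2(J/T)]_{\rm av}=1$ for Gaussian bonds of variance $1/z$ [16].

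*Proof of the corollary.* For the power-law model,

$$\sum_{j\ne i}R_{ij}^{-2\sigma}\sim\pi^{2\sigma-1/2}\,\frac{\Gamma(1/2-\sigma)}{\Gamma(1-\sigma)}\,N^{1-2\sigma},$$

and $N^{-1}\operatorname{Tr}W^2=\Omega$. For $\sigma\le1/4$, we have $\Omega=O(\log N/N)$. For $\sigma>1/4$, we have $\sum_{j\ne i}R_{ij}^{-4\sigma}\to2\zeta(4\sigma)$, so that $\frac32\Omega\sim a_\sigma N^{-(2-4\sigma)}$.

The matrix $W$ is circulant, and the Hausdorff-Young inequality gives

$$N^{-1}\operatorname{Tr}|W|^3\le\Big(\sum_jW_{ij}^{3/2}\Big)^2=O\big(N^{-3(1-2\sigma)}+N^{-1}\log^2N\big).$$

This is $o(\Omega)$ for $\sigma>1/4$, which proves Eq. (5). The first two cases of Eq. (6) follow from Eq. (4) and the continuity of $f$.

Let $\sigma>5/12$ and $T=1+xN^{-1/3}$. The solution of Eq. (15) ending at $T^{-2}$ has $1-\theta(0)\sim3\Omega$. It lies in the range covered by Eq. (19). The cavity expansion used in Eq. (21), applied to the single pair $12$ with $\Phi=1$, gives

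$$[1-\theta(0)]\,\nu_0(q_{12}^2)=O(N^{-1}\log N).$$

The comparison of moments then yields

$$\chi_{\rm SG}/N^{1/3}\le\frac{C\log N}{N^{1/3}\Omega}+C\Omega\log^CN.$$

This tends to zero, because $N^{1/3}\Omega$ grows as a positive power of $N$. ∎

## VIII. CONCLUSIONS

We have proved that the finite-size scaling function of the spin-glass susceptibility exists and is universal for the fully connected power-law model with $\sigma<1/2$. The same holds for the joint law of the overlaps, and hence for the Binder ratio and the sample-to-sample moments of the susceptibility.

The scaling variable has to be measured from $T_N$. For $5/12<\sigma<1/2$, curves plotted against $N^{1/3}(T-1)$ drift to zero instead of collapsing onto $f$. For $\sigma\ge4/9$, the error term in Eq. (3) is no longer small compared with the window, and $T_N$ should be taken from Eq. (15), which contains all the orders needed.

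The proposal of Ref. [3] is not settled in full. The range $1/2\le\sigma<2/3$ is not covered, because both conditions in Eq. (2) fail there. We have not treated the diluted models or a nonzero field, and we have not obtained a closed form for $f(x)$.
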